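\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}

\title{\textbf{The Real Rank Boundary of Ternary Quintics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Micha{\l}ek, Moon, Sturmfels and Ventura showed by computer that the real
rank boundary of ternary quintics is an irreducible hypersurface of degree
$168$. We give a short proof by hand, which also yields the equation. It is
a discriminant of degree $24$, evaluated at fifteen Pfaffians of degree~$7$.
\end{abstract}

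\section{Introduction}

Let $V$ be the $21$-dimensional space of complex quintic forms in $x,y,z$,
and $V_\RR$ the subspace of real ones. A point $p \in \CC^3$ gives the
linear form $\ell_p = p_1x+p_2y+p_3z$. The {\em complex rank} of $f \in V$
is the least number of terms in a decomposition
\begin{equation}
\label{eq:waring}
f \,\,=\,\, \sum_{i=1}^r \lambda_i \,\ell_{p_i}^5 .
\end{equation}
For $f \in V_\RR$, the {\em real rank} is defined in the same way, with real
$\lambda_i$ and $p_i$. By a theorem of Hilbert, Richmond and Palatini, a
general quintic has complex rank $7$ and just one decomposition of that
length; see \cite{RS}. Bernardi, Blekherman and Ottaviani \cite{BBO} proved
that the real rank is larger on some non-empty open subset of $V_\RR$.

Write $\mathcal{R}_5 \subset V_\RR$ for the set of quintics of real rank $7$,
and $\partial \mathcal{R}_5$ for the Euclidean boundary of its closure. The
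{\em real rank boundary} $\partial_{\rm alg}(\mathcal{R}_5)$ is the Zariski
closure of $\partial \mathcal{R}_5$ in $\PP(V) = \PP^{20}$. It was
determined by Micha{\l}ek, Moon, Sturmfels and Ventura in
\cite[Theorem 5.3]{MMSV}. That result is the subject of this note.

\begin{theorem}
\label{thm:main}
The variety $\partial_{\rm alg}(\mathcal{R}_5) \subset \PP^{20}$ is an
irreducible hypersurface, and its degree is $168$. It is the Zariski closure
of the set of quintics
\begin{equation}
\label{eq:param}
\ell_1^5+\ell_2^5+\ell_3^5+\ell_4^5+\ell_5^5+\ell_6^4\ell_7,
\qquad \ell_1,\ldots,\ell_7 \in \RR[x,y,z]_1 .
\end{equation}
\end{theorem}

The proof in \cite{MMSV} starts from the uniqueness theorem and from a
decomposition algorithm based on the Buchsbaum--Eisenbud resolution. A
computer then finds the rank of a Jacobian, runs the algorithm over
$\mathbb{Q}(t)$, eliminates variables, takes the gcd of three discriminants
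of degree $420$, and tests the result for irreducibility. Micha{\l}ek and
Moon \cite{MM} treated cubic surfaces by the same method. We know of no
earlier proof of Theorem~\ref{thm:main} that avoids the computer.

Our proof explains the degree as $168 = 24 \cdot 7$. Both factors come from
known constructions. Landsberg and Ottaviani \cite{LO} attached to $f$ a
skew-symmetric $15 \times 15$-matrix whose kernel is a section of a rank two
bundle on $\PP^2$, vanishing at the seven points $p_i$. Oeding and Ottaviani
\cite{OO} read these points as eigenvectors of a tensor. Abo, Seigal and
Sturmfels \cite[\S 4]{ASS} studied the {\em eigendiscriminant} $\Delta$,
which vanishes when two eigenvectors collide. It has degree $24$ in this
case. The kernel is spanned by a vector $P(f)$ of Pfaffians of degree $7$.
What we add is that $\Delta(P(f))$ has no extraneous or repeated factor, so
that it is the equation of the boundary. This follows from a dimension count.

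Section 2 describes the sections of the bundle as syzygies. Section 3
derives the degree of $\Delta$. Section 4 introduces the Pfaffians and proves
the theorem. We assume none of the results quoted above, not even
uniqueness. The tools are the Koszul complex, one Chern class, Bertini's
Theorem and the Riemann--Hurwitz formula.

\section{Syzygies}

Set $S_k = \CC[x,y,z]_k$. We identify $S_5$ with the dual of $V$ by the
pairing $\langle h,f \rangle = \frac{1}{5!}\,
h(\partial_x,\partial_y,\partial_z) f$. For $p,q \in \CC^3$, it satisfies
\begin{equation}
\label{eq:pairing}
\langle h,\ell_p^5 \rangle \,=\, h(p)
\qquad {\rm and} \qquad
\langle h,\ell_p^4\ell_q \rangle \,=\, \tfrac{1}{5}\, (\partial_q h)(p).
\end{equation}
Consider the spaces of syzygies
$$ E_k \,\,=\,\, \bigl\{\, g = (g_1,g_2,g_3) \in S_k^3 \,:\,
xg_1+yg_2+zg_3 = 0 \,\bigr\}. $$
The dimension of $E_k$ is $3 \dim S_k - \dim S_{k+1}$, which equals
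$0,3,8,15$ for $k=0,1,2,3$.

We put $E = E_3$ and $\PP(E) = \PP^{14}$. The elements of $E$ are the global
sections of the rank two bundle
$\FF = \ker\bigl(\OO(3)^3 \rightarrow \OO(4)\bigr)$ on $\PP^2$. Its total
Chern class is
$$ (1+3H)^3/(1+4H) \,\,=\,\, 1+5H+7H^2 . $$
Let $Z(g) = \{g_1=g_2=g_3=0\}$ be the zero scheme of $g \in E$. On the chart
$z=1$, the entries $(g_1,g_2)$ trivialize $\FF$. Any two polynomials of
degree $\leq 2$ occur there, because
\begin{equation}
\label{eq:ab}
(za,\,zb,\,-xa-yb) \,\in\, E \qquad \hbox{for all } a,b \in S_2 .
\end{equation}
The other two charts are alike. So vanishing at a point is two independent
linear conditions on $g$, and vanishing on a point with a tangent direction
is four.

Two syzygies $g,g' \in E$ are both orthogonal to $(x,y,z)$. Hence their cross
product is $(g \wedge g') \cdot (x,y,z)$ for a unique quintic
$g \wedge g' \in S_5$. On the chart $z=1$ we have
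$g \wedge g' = g_1g_2'-g_2g_1'$, so this product is induced by
$\bigwedge^2 \FF \simeq \OO(5)$. We define
$$ W_g \,\,=\,\, \bigl\{\, f \in V \,:\, \langle g \wedge g', f \rangle = 0
\,\hbox{ for all } g' \in E \,\bigr\}. $$

\begin{lemma}
\label{lem:strata}
For $[g] \in \PP^{14}$, let $e$ be the degree of $\gcd(g_1,g_2,g_3)$. The
possibilities are:
\begin{center}
\begin{tabular}{| l | c | c | c |}
\hline
 & $e=0$ & $e=1$ & $e=2$ \\
\hline
dimension of the locus in $\PP^{14}$ & $14$ & $\leq 9$ & $\leq 7$ \\
\hline
dimension of $W_g$ & $7$ & $9$ & $12$ \\
\hline
\end{tabular}
\end{center}
If $e=0$ then $Z(g)$ is finite of length $7$, and $W_g$ is the annihilator of
the quintics in $S_5$ that vanish on the scheme $Z(g)$.
\end{lemma}

\begin{proof}
Write $g = h \tilde g$, where $h \in S_e$ and $\tilde g \in E_{3-e}$ has
coprime entries. Then $e \leq 2$, since $E_0 = 0$. The dimensions of
$\PP(S_e) \times \PP(E_{3-e})$ give the first row. We have $g \wedge g' = 0$
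exactly when $g'$ is a multiple of $\tilde g$ by a rational function. By
coprimality, this means $g' \in S_e \cdot \tilde g$. Therefore
$\dim W_g = 21-(15-\dim S_e) = 6 + \dim S_e$, which is the second row.

If $e=0$ then $Z(g)$ contains no curve. It has length $c_2(\FF) = 7$, and the
Koszul complex
$$ 0 \longrightarrow \OO \stackrel{g}{\longrightarrow} \FF
\stackrel{g \wedge}{\longrightarrow} \mathcal{I}_{Z(g)}(5)
\longrightarrow 0 $$
is exact. As $H^1(\OO) = 0$, the space $g \wedge E$ consists of all quintics
vanishing on $Z(g)$.
\end{proof}

We write $G \subset \PP^{14}$ for the open set where $e=0$, that is, where
$Z(g)$ is finite.

\section{Discriminants}

Let $D \subset \PP^{14}$ be the set of all $[g]$ for which $Z(g)$ has a
nonzero tangent vector. By Lemma~\ref{lem:strata}, a point $[g]$ lies outside
$D$ if and only if $Z(g)$ consists of seven distinct points.

\begin{example}
\label{ex:six} \rm
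Take $a = x^2-yz$ and $b = y^2-yz$ in (\ref{eq:ab}). On the chart $z=1$, the
zeros of this syzygy are $(0,0)$, $(1,1)$ and $(-1,1)$. On the line $z=0$,
they are the three roots of $x^3+y^3$. These six points support a scheme of
length $7$. So five of them are simple, and one has length two.
\hfill $\diamondsuit$
\end{example}

The degree in the next statement is due to Abo, Seigal and Sturmfels
\cite[\S 4]{ASS}, as is the idea of applying Riemann--Hurwitz to a pencil. In
their language, $g$ is the cross product of $(x,y,z)$ with a triple of
quadrics, and $Z(g)$ is the eigenscheme of that triple.

\begin{proposition}
\label{prop:disc}
The set $D$ is an irreducible hypersurface of degree $24$. For $[g]$ in a
dense open subset $D^\circ \subset D$, the scheme $Z(g)$ consists of five
simple points and one point of length two.
\end{proposition}

\begin{proof}
Points of $\PP^2$ with a tangent direction form a smooth irreducible
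projective threefold, and each imposes four conditions on $g$. So $D$ is the
image of a $\PP^{10}$-bundle over this threefold. Hence $D$ is closed,
irreducible, and of dimension $\leq 13$.

Finiteness of $Z(g)$ and simple zeros both persist under small perturbations
of $g$. Thus all members of $D$ near Example~\ref{ex:six} have five simple
zeros and one of length two. This condition is constructible and $D$ is
irreducible, so it holds on a Zariski dense open set $D^\circ \subset D$.

Let $L \subset \PP^{14}$ be a general line, spanned by $g$ and $g'$. It
meets $D$ in finitely many points, all in $D^\circ$. The variety
$\{(p,[w]) \in \PP^2 \times \PP^{14} : w(p) = 0\}$ is a $\PP^{12}$-bundle
over $\PP^2$, so it is smooth. By Bertini's Theorem, the preimage $C$ of $L$
in it is a smooth curve.

We claim that $C$ projects isomorphically onto the plane quintic
$\{g \wedge g' = 0\}$. Indeed, the general sections $g$ and $g'$ have no
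common zero. Near a point where, say, $g'$ is nonzero, choose a frame of
$\FF$ in which $g' = (1,0)$ and $g = (u,v)$. There the quintic is $\{v=0\}$,
and $C$ is the graph over it of the map $p \mapsto [g-u(p)g']$.

So $C$ is a smooth plane quintic, and it has genus $6$. The fibers of
$C \rightarrow L$ are the schemes $Z(w)$. They have six points for
$[w] \in L \cap D$, and seven points otherwise. By the Riemann--Hurwitz
formula,
$$ \#(L \cap D) \,\,=\,\, (2 \cdot 6-2) + 2 \cdot 7 \,\,=\,\, 24 . $$
Thus $D$ is a hypersurface of degree $24$.
\end{proof}

We fix an irreducible polynomial $\Delta$ on $E$ that defines $D$.

\section{Quintics}

Choose a real basis $b_1,\ldots,b_{15}$ of $E$. Following Landsberg and
Ottaviani \cite{LO}, we consider the skew-symmetric matrix
$A(f) = \bigl( \langle b_i \wedge b_j, f \rangle \bigr)$. Its entries are
linear in $f \in V$, and
\begin{equation}
\label{eq:kernel}
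g \in \ker A(f) \quad \Longleftrightarrow \quad f \in W_g .
\end{equation}
Let $A_i(f)$ be the submatrix without row $i$ and column $i$, and set
$$ P(f) \,\,=\,\, \sum_{i=1}^{15} (-1)^i \,{\rm Pf}\bigl(A_i(f)\bigr)\, b_i
\,\,\in\, E . $$
The coordinates of $P(f)$ are real forms of degree $7$ in $f$. As for any
skew-symmetric matrix of odd size, either $P(f)$ is nonzero and spans
$\ker A(f)$, or $P(f) = 0$ and $\dim \ker A(f) \geq 3$. The equation of the
boundary will be
$$ \Phi(f) \,\,=\,\, \Delta\bigl(P(f)\bigr). $$

\begin{proposition}
\label{prop:phi}
The polynomial $\Phi$ is irreducible of degree $24 \cdot 7 = 168$. Its zero
set in $V$ is the Zariski closure $Y$ of the set of quintics
{\rm (\ref{eq:param})}.
\end{proposition}

\begin{proof}
Consider the incidence variety
$I = \{(f,[g]) \in V \times \PP^{14} : f \in W_g\}$. By
Lemma~\ref{lem:strata}, its part $I_G$ over $G$ is a vector bundle of rank
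$7$, so it has dimension $21$. The remainder $I \backslash I_G$ has dimension
at most $\max(9+9,\,7+12) = 19$.

Let $U \subset V$ be the open set where $P(f) \neq 0$ and $[P(f)] \in G$. If
$f \notin U$ then, by (\ref{eq:kernel}), either the fiber of
$I \rightarrow V$ over $f$ has dimension $\geq 2$, or $f$ is in the image of
$I \backslash I_G$. Each of these loci has dimension $\leq 19$. Hence
{\em $V \backslash U$ has codimension at least two}.

Over $U$, the projection $I \rightarrow V$ has the inverse
$f \mapsto (f,[P(f)])$. This identifies $U$ with a dense open subset of the
vector bundle $I_G$, and $f \mapsto [P(f)]$ with the bundle projection. The
pullback of the reduced irreducible divisor $D \cap G$ to a vector bundle is
reduced and irreducible. So $\Phi$ is a nonzero form of degree $168$, whose
divisor on $U$ is reduced and has at most one component. Every hypersurface
in $V$ meets $U$. Therefore $\Phi$ is irreducible.

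By the same identification, a general zero $f$ of $\Phi$ lies in $W_g$ for
some $[g] \in D^\circ$. Then $Z(g)$ consists of simple points
$p_1,\ldots,p_5$ and a point $p_6$ with a tangent direction $q$. By
Lemma~\ref{lem:strata} and (\ref{eq:pairing}), the space $W_g$ is spanned by
$\ell_{p_1}^5,\ldots,\ell_{p_6}^5$ and $\ell_{p_6}^4\ell_q$. So $f$ has the
form (\ref{eq:param}) with complex $\ell_i$. Real linear forms are Zariski
dense in the complex ones, and hence $\{\Phi = 0\} \subseteq Y$. On the other
hand, $Y$ is irreducible of dimension $\leq 20$, because (\ref{eq:param}) has
$21$ parameters and is invariant under
$(\ell_6,\ell_7) \mapsto (c\ell_6,c^{-4}\ell_7)$. Thus $\{\Phi = 0\} = Y$.
\end{proof}

Away from this hypersurface, the syzygy $P(f)$ determines the decomposition.
The argument for uniqueness is that of \cite{LO, OO}.

\begin{lemma}
\label{lem:unique}
If $\Phi(f) \neq 0$ then $f$ has complex rank $7$, and every decomposition
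{\rm (\ref{eq:waring})} with $r=7$ uses precisely the seven points of
$Z(P(f))$. If, moreover, $f$ is real, then $f \in \mathcal{R}_5$ if and only
if these seven points are real.
\end{lemma}

\begin{proof}
Here $g = P(f)$ spans $\ker A(f)$, and $Z(g)$ is seven distinct points. Since
$f \in W_g$, Lemma~\ref{lem:strata} and (\ref{eq:pairing}) give a
decomposition of $f$ supported on $Z(g)$.

Conversely, take any decomposition (\ref{eq:waring}) with $r \leq 7$ distinct
points. The syzygies that vanish at all $p_i$ form a space of dimension
$\geq 15-2r$. By (\ref{eq:pairing}), this space lies in $\ker A(f) = \CC g$.
Hence $r = 7$, and $g$ vanishes at all $p_i$.

Finally, if $f$ and all $p_i$ are real, then we may replace the $\lambda_i$
by their real parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be the Zariski closure of $\partial \mathcal{R}_5$ in $V$. By
Proposition~\ref{prop:phi}, it suffices to show that $X = \{\Phi = 0\}$.

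On $V_\RR \backslash \{\Phi = 0\}$, the seven distinct points of $Z(P(f))$
vary continuously with $f$, and they are permuted by complex conjugation. So
the number of real ones is locally constant. By Lemma~\ref{lem:unique}, each
point of $V_\RR \backslash \{\Phi = 0\}$ has a neighborhood that is contained
in $\mathcal{R}_5$ or disjoint from $\mathcal{R}_5$. This proves
$X \subseteq \{\Phi = 0\}$.

Both alternatives occur. By Lemma~\ref{lem:unique}, the polynomial
$\Phi(\ell_1^5+\cdots+\ell_7^5)$ in the coefficients of the $\ell_i$ is not
identically zero. So it is nonzero at some real tuple, which gives a quintic
$f_0$ in the interior of $\mathcal{R}_5$. It is also nonzero at some tuple
with $\ell_1,\ldots,\ell_5$ real and $\ell_7 = \overline{\ell_6}$, since such
tuples are Zariski dense too. This gives a real quintic whose seven distinct
points include a conjugate pair. Some open ball $B \subset V_\RR$ around it
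is disjoint from $\mathcal{R}_5$.

Every segment from $f_0$ to a point of $B$ meets $\partial \mathcal{R}_5$.
Hence the lines that join $f_0$ to points of $X$ cover $B$, which is Zariski
dense in $V$. This forces $\dim X \geq 20$. Since $\{\Phi = 0\}$ is
irreducible of dimension $20$, it equals $X$.
\end{proof}

\begin{small}
\begin{thebibliography}{9}

\bibitem{ASS}
H.~Abo, A.~Seigal and B.~Sturmfels:
{\em Eigenconfigurations of tensors},
Contemp. Math. {\bf 685} (2017), {\tt arXiv:1505.05729}.

\bibitem{BBO}
A.~Bernardi, G.~Blekherman and G.~Ottaviani:
{\em On real typical ranks},
Boll. Unione Mat. Ital. {\bf 11} (2018) 293--307.

\bibitem{LO}
J.M.~Landsberg and G.~Ottaviani:
{\em Equations for secant varieties of Veronese and other varieties},
Ann. Mat. Pura Appl. {\bf 192} (2013), {\tt arXiv:1111.4567}.

\bibitem{MM}
M.~Micha{\l}ek and H.~Moon:
{\em Spaces of sums of powers and real rank boundaries},
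Beitr. Algebra Geom. {\bf 59} (2018), {\tt arXiv:1612.07900}.

\bibitem{MMSV}
M.~Micha{\l}ek, H.~Moon, B.~Sturmfels and E.~Ventura:
{\em Real rank geometry of ternary forms},
Ann. Mat. Pura Appl. {\bf 196} (2017), {\tt arXiv:1601.06574}.

\bibitem{OO}
L.~Oeding and G.~Ottaviani:
{\em Eigenvectors of tensors and algorithms for Waring decomposition},
J. Symbolic Comput. {\bf 54} (2013), {\tt arXiv:1103.0203}.

\bibitem{RS}
K.~Ranestad and F.-O.~Schreyer:
{\em Varieties of sums of powers},
J. Reine Angew. Math. {\bf 525} (2000) 147--181.

\end{thebibliography}
\end{small}

\end{document}
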